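# A greedy proof of optimal dynamic pricing in multi-demand markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi, Bérczi-Kovács and Szögi proved that a bi-demand market has a polynomial-time optimal dynamic pricing scheme, provided that every optimal allocation fills every buyer's demand. We give a short proof: list the items greedily, and use a cycle-exchange argument to show that the process never gets stuck. The proof works unchanged for arbitrary demands, and a brief addition removes the proviso. Thus every multi-demand market has an optimal dynamic pricing scheme.

## 1. Introduction

### The model

A *multi-demand market* has a finite set $S$ of items and a finite set $T$ of buyers. Buyer $t$ has a positive integer demand $b(t)$ and a value $v_t(s)\ge 0$ for each item $s$. We may assume $b(t)\le |S|$. In statements about running time, the values are rational. The market is *bi-demand* if $b\equiv 2$.

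An *allocation* is a family $M=(M_t)_{t\in T}$ of disjoint sets of items with $|M_t|\le b(t)$. It is *optimal* if it maximizes the welfare $\sum_t\sum_{s\in M_t}v_t(s)$.

The buyers arrive one at a time in an unknown order. Before each arrival, the seller posts prices $p$ on the remaining items. The arriving buyer $t$ buys a set $X$ of at most $b(t)$ items that maximizes her utility $\sum_{s\in X}(v_t(s)-p(s))$, breaking ties arbitrarily. A dynamic pricing scheme is *optimal* if the final allocation is optimal for every arrival order and every way of breaking ties.

### Previous results

Cohen-Addad, Eden, Feldman and Fiat [3] introduced the problem and solved the case $b\equiv1$. Berger, Eden and Feldman [2] solved the case of at most three buyers. Bérczi, Bérczi-Kovács and Szögi [1] considered the condition

> **(OPT)** Every optimal allocation gives exactly $b(t)$ items to each buyer $t$.

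Their main theorem is the following.

**Theorem 1** ([1]). *Every bi-demand market satisfying (OPT) has an optimal dynamic pricing scheme, and the prices can be computed in polynomial time.*

Pashkovich and Xie [7] extended these results to demands at most three, to four buyers, and to markets with at most two optimal allocations. To my knowledge, these are the strongest previous results for multi-demand markets. The general case is posed as an open problem in each of [1, 2, 7].

### What is new

Sections 2 and 3 give a complete proof of Theorem 1 that never uses $b\equiv2$. Section 4, which is not needed for Theorem 1, removes (OPT) and so settles the general case.

**Theorem 2.** *Every multi-demand market has an optimal dynamic pricing scheme with positive prices, and the prices can be computed in polynomial time.*

As in [1], we start from dual prices and break ties by ordering the items. A similar two-step plan was found independently in [7]. The difficulty lies in finding the order.

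- In [1], this takes a specially constructed strictly complementary dual solution, an uncrossing argument for nearly tight Hall sets, an induction with five cases, and a further lemma to restore the induction hypothesis.
- In [7], demands up to three are handled by a Hall-type induction with a strengthened hypothesis.

Here the order comes from one greedy rule, justified by one lemma. No strict complementarity, uncrossing or recursive decomposition is needed. The only outside results used are duality and polynomial-time solvability for bipartite matching.

## 2. Ordering the items

Let $G$ be a bipartite graph between items and buyers, with demands $b$. Write $N(t)$ for the set of neighbours of buyer $t$, and put $N(U)=\bigcup_{t\in U}N(t)$.

A *factor* is a partition $(M_t)_{t\in T}$ of the items with $M_t\subseteq N(t)$ and $|M_t|=b(t)$ for all $t$. We say that $t$ *holds* the items of $M_t$. Throughout this section, assume that $G$ has a factor.

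A set is *feasible for $t$* if it equals $M_t$ for some factor $M$. It is *extendable for $t$* if it is contained in a set feasible for $t$.

We use one operation on factors. Suppose that some distinct buyers are arranged in a cycle, and each holds an item adjacent to the next buyer. If each passes that item on, we obtain another factor. We call this *rotating* along the cycle.

**Lemma 3.** *Let $U$ be a nonempty set of buyers. For each $t\in U$, let $A_t\subseteq Z_t\subseteq N(t)$, where $A_t$ is extendable for $t$. If the sets $Z_t$ cover $N(U)$, then some $t\in U$ has a feasible set $F$ with $A_t\subseteq F\subseteq Z_t$.*

*Proof.* Give each $s\in N(U)$ a *target* $\varphi(s)\in U$ with $s\in Z_{\varphi(s)}$. Choose a factor $M$ in which as many items as possible are held by their targets. Suppose that every $t\in U$ holds an item $s_t\notin Z_t$. Then $t\mapsto\varphi(s_t)$ maps $U$ to itself without fixed points, so it has a cycle of length at least two. Rotating along this cycle brings every moved item to its target, contrary to the choice of $M$. Hence $M_t\subseteq Z_t$ for some $t\in U$. Fix this $t$.

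Among the factors $L$ with $A_t\subseteq L_t$, choose one in which as many items as possible have the same holder as in $M$. For every other item, draw an arc from its holder in $L$ to its holder in $M$. Each buyer has equal in-degree and out-degree, so every arc lies on a simple directed cycle. Suppose that some $s\in L_t$ lies outside $A_t\cup M_t$, and rotate $L$ along a cycle through the arc of $s$. Buyer $t$ gives up only $s$, so she keeps $A_t$, and the agreement with $M$ increases. This contradicts the choice of $L$. Hence $A_t\subseteq L_t\subseteq A_t\cup M_t\subseteq Z_t$, and we take $F=L_t$. ∎

The first paragraph of this proof is in the spirit of top trading cycles [8]. The second reproves the standard augmentation property for duals of transversal matroids [4].

**Proposition 4.** *The items can be ordered, in polynomial time, so that for every buyer $t$ the first $b(t)$ neighbours of $t$ form a feasible set for $t$.*

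*Proof.* We build a list of items, starting from the empty list. At any moment, let $A_t$ consist of the first $b(t)$ listed neighbours of $t$, or all of them if there are fewer. Let
$$U=\{t: |A_t|<b(t)\}.$$
Say that a buyer $t\in U$ *vetoes* an item $s\in N(t)$ if $A_t\cup\{s\}$ is not extendable for $t$. The rule is:

> While $U\neq\emptyset$, append any unlisted item of $N(U)$ that no buyer in $U$ vetoes.

Every $A_t$ is initially extendable, and the rule keeps it so.

Suppose that $U\ne\emptyset$ but no item can be appended. For $t\in U$, put
$$Z_t=A_t\cup\{s: t\text{ vetoes }s\}.\tag{1}$$
These sets cover $N(U)$, because a listed neighbour of $t\in U$ lies in $A_t$, and every unlisted item of $N(U)$ is vetoed. By Lemma 3, some $t\in U$ has a feasible set $F$ with $A_t\subseteq F\subseteq Z_t$. Since $F$ is feasible and contains $A_t$, buyer $t$ vetoes no item of $F$. Hence $F=A_t$, contradicting $|A_t|<b(t)$.

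The process therefore reaches $U=\emptyset$. Each $A_t$ is then extendable and has size $b(t)$, so it is feasible. Append the remaining items in any order.

To test whether a set $A\subseteq N(t)$ of size at most $b(t)$ is extendable, delete $A$, lower $b(t)$ by $|A|$, and look for a factor. This is one bipartite matching computation. Each step of the rule needs at most one test per edge of $G$. ∎

## 3. From the order to prices

### One round suffices

Call prices *safe* if, for every buyer $t$, every utility-maximizing set of $t$ equals $M_t$ for some optimal allocation $M$.

Suppose that $t$ buys such a set $M_t$. The rest of $M$ is still available, so any optimal allocation of the remaining market, together with $M_t$, is optimal in the original market. In particular, if (OPT) holds, the remaining market inherits it. By induction, posting safe prices in every round is an optimal scheme. It thus suffices to compute safe prices for one round.

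### Dual prices

We use the following form of Egerváry's theorem [5]. It is obtained by splitting each buyer $t$ into $b(t)$ identical copies, which have equal values in any optimal dual solution.

> For any real weights $c_t(s)$, there are an allocation $M^*$ of maximum $c$-weight and numbers $x(s),y(t)\ge0$ such that $c_t(s)\le x(s)+y(t)$ for all $s,t$, equality holds when $s\in M^*_t$, and $|M^*_t|=b(t)$ whenever $y(t)>0$. For rational weights, the Hungarian method [6] finds them in polynomial time.

Choose $\eta>0$ so that $\eta|S|$ is less than every positive difference between the welfares of two allocations. If the values have common denominator $K$, take $\eta=1/(K(|S|+1))$. Apply the theorem to $c_t(s)=v_t(s)-\eta$. By the choice of $\eta$, the allocation $M^*$ is also optimal for the original values.

Let $S^*$ be the set of items allocated by $M^*$, and let $m=|S^*|$. Give every item outside $S^*$ a price larger than all values, so that nobody buys it in this round. For $s\in S^*$, put $q(s)=x(s)+\eta$. Then
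$$q(s)\ge\eta\qquad\text{and}\qquad v_t(s)\le q(s)+y(t).$$
Let $G$ be the bipartite graph on $S^*$ and $T$ whose edges are the pairs with $v_t(s)=q(s)+y(t)$.

Call an allocation *tight* if it partitions $S^*$, uses only edges of $G$, and gives exactly $b(t)$ items to each $t$ with $y(t)>0$. All tight allocations have the same welfare,
$$\sum_{s\in S^*}q(s)+\sum_{t\in T}b(t)y(t).$$
Since $M^*$ is tight, **every tight allocation is optimal**.

### Breaking ties

Let $\Delta>0$ be the least positive number among $\eta$, the numbers $y(t)$, and the slacks $q(s)+y(t)-v_t(s)$. Given an order $s_1,\dots,s_m$ of $S^*$ and an integer $0\le k\le m$, set
$$p(s_i)=q(s_i)-d_i,\qquad d_i=\frac{\Delta}{2m}\Bigl(k-i+\frac12\Bigr).\tag{2}$$
The discounts $d_i$ strictly decrease. They are positive for $i\le k$ and negative for $i>k$, and $|d_i|<\Delta/2$. Hence all prices are positive, and
$$
\begin{aligned}
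v_t(s_i)-p(s_i)&=y(t)+d_i>y(t)-\Delta/2 &&\text{if } s_i\in N(t),\\
v_t(s_i)-p(s_i)&\le y(t)-\Delta+d_i<y(t)-\Delta/2 &&\text{if } s_i\notin N(t).
\end{aligned}\tag{3}
$$
So each buyer strictly prefers her neighbours to all other items, and ranks her neighbours in the given order.

**Proof of Theorem 1, for arbitrary demands.** By (OPT), $M^*$ is a factor of $G$. Order $S^*$ by Proposition 4 and use the prices (2) with $k=m$. By (3), every neighbour of a buyer $t$ has positive utility for her, so she buys exactly her first $b(t)$ neighbours. This set is her share in some factor of $G$. Every factor is tight, hence optimal. The prices are therefore safe, and every step takes polynomial time. ∎

## 4. Removing (OPT)

**Proof of Theorem 2.** Keep the notation of Section 3, where (OPT) was needed only in the final paragraph. Let $T_0=\{t:y(t)=0\}$. By (3), the prices (2) determine each buyer's purchase uniquely.

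- A buyer $t\notin T_0$ has at least $b(t)$ neighbours, since $|M^*_t|=b(t)$. All have positive utility, since $y(t)\ge\Delta$. She buys the first $b(t)$ of them.
- A buyer $t\in T_0$ has positive utility for her neighbours among $s_1,\dots,s_k$, and negative utility for all other items. She buys the first $b(t)$ of these neighbours, or all of them if there are fewer.

We must choose the order and $k$ so that each of these purchases is the buyer's share in a tight allocation.

As in [2], we pad the market with dummy items. Form $G^+$ from $G$ by adding a set $D$ of $\sum_t b(t)-m$ dummies, each adjacent exactly to the buyers in $T_0$. Only buyers in $T_0$ can have unfilled demand in $M^*$, so $M^*$ extends to a factor of $G^+$. Conversely, deleting the dummies from any factor of $G^+$ leaves a tight allocation.

We run the greedy rule of Proposition 4 on $G^+$ in two phases, never listing a dummy. Neighbourhoods, feasibility and vetoes now refer to $G^+$.

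*Phase 1.* Follow the rule for as long as it allows an item of $S^*$ to be appended. Let $k$ be the resulting length of the list. We claim that for every $r\in T_0$, the set $A_r$ can be completed to a feasible set for $r$ using only dummies.

If $r\notin U$, then $A_r$ is already feasible. Suppose that $r\in U$. Since the phase has stopped, the sets $Z_t$ in (1) cover $N(U)\setminus D$. Enlarge $Z_r$ by adding $D\subseteq N(r)$, so that the sets cover $N(U)$. Lemma 3 gives a buyer $t\in U$ and a set $F$, feasible for $t$, with $A_t\subseteq F\subseteq Z_t$. The set $F\setminus A_t$ is nonempty and contains no item vetoed by $t$. This forces $t=r$ and $F\setminus A_r\subseteq D$, which proves the claim.

*Phase 2.* Freeze the sets $A_t$ for $t\in T_0$, and continue the rule with
$$U=\{t\notin T_0:|A_t|<b(t)\}.$$
Now $N(U)$ contains no dummies. For each $t\in U$, the set $A_t$ is still extendable and consists of all listed neighbours of $t$. So the argument following (1) applies verbatim, and the process reaches $U=\emptyset$. Append the remaining items of $S^*$ in any order.

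With this order and this $k$, each buyer $t$ buys exactly $A_t$ at the prices (2). For every $t$, the set $A_t$, together with some dummies if necessary, is her share in a factor of $G^+$. Hence $A_t$ is her share in a tight, and therefore optimal, allocation. The prices are safe and positive, and they are computed in polynomial time. ∎

**Remark.** Some papers allow a buyer to take more than $b(t)$ items while valuing only the best $b(t)$. At positive prices she never does so, and Theorem 2 holds in that model too.
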